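\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\mB{\mathrm{B}}
\def\md{\mathrm{d}}
\def\tr{\mathsf{T}}

\begin{document}

\title{Exact bounds on the breaking of conformal invariance in the Casimir interaction between two dielectric spheres in salted water}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The universal Casimir free energy of two dielectric spheres in salted water is known from numerical work to be nearly conformally invariant. We derive exact identities for the breaking of this symmetry, valid for all radii, distances and numbers of round-trips. At fixed conformal distance, the binding energy decreases strictly from the plane-sphere geometry to that of equal spheres. The decrease is less than one quarter of the plane-sphere value, a fraction which is optimal, and it stays below $k_\mB T/16$ even at contact, where the energy diverges. We also prove that multiple round-trips enhance the interaction by a factor smaller than $\zeta(3)$.
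\end{abstract}

\maketitle

Fluctuations produce forces between bodies, both in the electromagnetic field \cite{Casimir1948} and in a fluid at its critical point \cite{Fisher1978}. In the critical case, conformal invariance reduces the interaction of two spheres to a function of a single geometric variable \cite{Burkhardt1995,Eisenriegler1995}. The same variable governs the electromagnetic interaction at high temperature, but only approximately. For Drude spheres in vacuum, the deviation can be read off from exact solutions \cite{Bimonte2012,Schoger2021}.

No such solution is known for dielectric spheres in salted water. There, transverse magnetic fluctuations of low frequency give an unscreened attraction \cite{MaiaNeto2019}, which has been measured with optical tweezers \cite{Pires2021}. Schoger, Spreng, Ingold, Maia Neto and Reynaud \cite{Schoger2022} obtained its single round-trip part in closed form, computed the full free energy numerically, and fitted the ratio of the two. Their curves for different radii form a narrow, ordered band when drawn against the conformal distance. Later discussions of this approximate invariance \cite{Schoger2022b,Inacio2026} also rest on numerics and limiting cases. For the plane-sphere geometry, Bimonte \cite{Bimonte2017} studied the equivalent problem of a scalar field with Neumann conditions. He solved its axially symmetric sector and found the leading correction to the proximity-force approximation.

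In this letter we calculate the symmetry breaking itself. We find an exact expression for the non-invariant part of a round-trip, and an identity which shows that the free energy is convex along each conformal family of geometries. The ordering of the band and optimal bounds on its width follow without numerical input. We adopt the model of Ref.~\cite{Schoger2022}, which applies when the distance $L$ of closest approach is well beyond the Debye length and the nonzero Matsubara frequencies can be neglected.

The free energy is $-k_\mB T f_u(y)$. For radii $R_1,R_2$ and a distance $\cL=L+R_1+R_2$ between the centers, the two geometric parameters are
\begin{equation}
y=\frac{\cL^2-R_1^2-R_2^2}{2R_1R_2}=\cosh\varpi~,\quad
u=\frac{R_1R_2}{(R_1+R_2)^2}~.
\end{equation}
The distance $y>1$ is conformally invariant. The parameter $u$, which runs from $0$ (plane and sphere) to $\frac14$ (equal spheres), is not. The reduced free energy is a sum over numbers $r$ of round-trips \cite{Schoger2022},
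\begin{equation}
f_u=\sum_{r=1}^\infty f_u^{(r)}~,\quad
f_u^{(r)}=\frac{\Tr\cM^r}{2r}~,\quad
\phi_u=\frac{f_u}{f_u^{(1)}}~,
\end{equation}
with the round-trip operator $\cM$ recalled below.

We prove four statements, each for all $y>1$. The first is the ordering
\begin{equation}
f_{u'}(y)<f_u(y)\quad\text{for}\quad 0\le u<u'\le\tfrac14~.
\label{eq:order}
\end{equation}
The second bounds the relative width of the band. For $u>0$,
\begin{equation}
\tfrac34\,f_0(y)<f_u(y)<f_0(y)~,
\label{eq:relative}
\end{equation}
and neither constant can be improved. More strongly, $f_0-f_u$ and $f_u-\frac34f_0$ are completely monotone in $y$, that is, Laplace transforms of positive measures. Both \eqref{eq:order} and \eqref{eq:relative} also hold for each $f_u^{(r)}$ separately. The third statement bounds the absolute width. For $u>0$, the difference $f_0-f_u$ increases to a finite limit $\Delta(u)$ as $y$ decreases to $1$, and
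\begin{equation}
f_0(y)-f_u(y)<\Delta(u)~,\quad 0.12\,u<\Delta(u)<\frac u4~.
\label{eq:absolute}
\end{equation}
The fourth holds for all $u$ and concerns multiple round-trips,
\begin{equation}
f_u^{(r)}<\frac{f_u^{(1)}}{r^3}\quad(r\ge2)~,\qquad 1<\phi_u<\zeta(3)~.
\label{eq:zeta}
\end{equation}

Our starting point is the plane-wave form of $\cM$ \cite{Spreng2018,Schoger2022,Schoger2022b}. A round-trip consists of one reflection on each sphere and two translations. A translation multiplies a wave of transverse wave vector $\mathbf k$ by $e^{-k\cL}$. With the measure $\md^2\mathbf k/(2\pi)^2$, a sphere of radius $R$ has the reflection kernel
\begin{equation}
-\frac{2\pi R}{k'}\sum_{\ell\ge1}A_\ell
\frac{[2R^2kk'(1+\cos\varphi)]^\ell}{(2\ell)!}~,\quad
A_\ell=\frac{\ell}{\ell+1}~,
\end{equation}
where $\varphi$ is the angle between $\mathbf k$ and $\mathbf k'$. The binomial theorem separates the azimuthal numbers $m\in\mathbb Z$,
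\begin{equation}
\frac{[2(1+\cos\varphi)]^\ell}{(2\ell)!}=\sum_m c_\ell\,e^{im\varphi}~,\quad
c_\ell=\frac1{(\ell-m)!\,(\ell+m)!}~.
\label{eq:c}
\end{equation}
Here $c_\ell=0$ for $\ell<|m|$, and we leave the index $m$ implicit.

As in Refs.~\cite{Bimonte2012,Bimonte2017}, we label the spheres by bispherical coordinates $\mu_1,\mu_2>0$. These are fixed by $\mu_1+\mu_2=\varpi$ and
\begin{equation}
\alpha\equiv\frac{R_1}{R_2}=\frac{\sinh\mu_2}{\sinh\mu_1}~.
\end{equation}
With $R_*=R_1\sinh\mu_1$, one has $\cL=R_*(\coth\mu_1+\coth\mu_2)$. In the variable $q=R_*k$, the traces become
\begin{equation}
f_u^{(r)}=\frac1{2r}\sum_mZ_{r,m}~,\quad
Z_{r,m}=\Tr\,(K_{\mu_1}K_{\mu_2})^r~,
\label{eq:Z}
\end{equation}
where $K_\mu$ is the integral operator on $0<q<\infty$ with the positive symmetric kernel
\begin{equation}
K_\mu(q,q')=\frac{e^{-(q+q')\coth\mu}}{\sinh\mu}
\sum_{\ell\ge1}A_\ell c_\ell\Big(\frac{qq'}{\sinh^2\mu}\Big)^{\ell}~.
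\label{eq:K}
\end{equation}
For a plane and a sphere, $K_{\mu_1}K_{\mu_2}$ is replaced by $K_\varpi$. Inequalities between such operators will always refer to the pointwise values of their kernels.

Conformal invariance would follow from the semigroup law $K_{\mu_1}K_{\mu_2}=K_\varpi$, which is the classical composition law of Bessel kernels in the Dirichlet case ($A_\ell=1$ for all $\ell\ge0$). In salted water it is replaced by the exact relation
\begin{align}
&K_{\mu_1}K_{\mu_2}=K_\varpi-E~,\label{eq:defect}\\
&E(q,q')=m^2\,\frac{e^{-(q+q')\coth\varpi}}{\sinh\varpi}
\sum_{\ell\ge1}\frac{c_\ell}{\ell}\,(ab)^\ell g_\ell(a)g_\ell(b)~,\notag
\end{align}
where $a=\alpha q/\sinh\varpi$, $b=q'/(\alpha\sinh\varpi)$ and
\begin{equation}
g_\ell(a)=\int_0^1\md v\,v^\ell e^{-a(1-v)}
\le\min\Big(\frac1{\ell+1},\frac1{\ell+a}\Big)~.
\label{eq:g}
\end{equation}
The second bound in \eqref{eq:g} comes from $v\le e^{-(1-v)}$.

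To prove \eqref{eq:defect}, we integrate over the intermediate variable. The kernel of $K_{\mu_1}K_{\mu_2}$ is then
\begin{equation}
\frac{e^{-(q+q')\coth\varpi-a-b}}{\sinh\varpi}
\sum_{i,j\ge|m|}A_iA_jc_ic_j\,(i+j)!\,a^ib^j~,
\label{eq:double}
\end{equation}
where we have used $a=q(\coth\mu_1-\coth\varpi)$, the analogous relation for $b$, and $A_0=0$. Vandermonde's identity gives
\begin{equation}
c_ic_j\,(i+j)!=\sum_{\ell=|m|}^{\min(i,j)}\frac{c_\ell}{(i-\ell)!\,(j-\ell)!}~.
\end{equation}
Writing $A_i=1-\int_0^1v^i\md v$, we also have
\begin{equation}
e^{-a}\sum_{i\ge\ell}\frac{A_i\,a^i}{(i-\ell)!}=a^\ell\,[1-g_\ell(a)]~.
\end{equation}
The double sum in \eqref{eq:double}, multiplied by $e^{-a-b}$, is therefore $\sum_\ell c_\ell(ab)^\ell[1-g_\ell(a)][1-g_\ell(b)]$. An integration by parts shows that $a\,g_{\ell+1}(a)=1-(\ell+1)g_\ell(a)$. We multiply this relation by the same one for $b$ and set $G_\ell=g_\ell(a)g_\ell(b)$, to get
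\begin{equation}
[1-g_\ell(a)][1-g_\ell(b)]=A_\ell+\frac{ab\,G_{\ell+1}}{\ell+1}-\ell\,G_\ell~.
\end{equation}
In the sum over $\ell$, we shift the index of the middle term with the help of $c_{\ell-1}=(\ell^2-m^2)c_\ell$. The coefficient of $c_\ell(ab)^\ell G_\ell$ becomes $(\ell^2-m^2)/\ell-\ell=-m^2/\ell$, which proves \eqref{eq:defect}.

The defect $E$ is nonnegative and vanishes for $m=0$. The axially symmetric sector is thus exactly invariant, and its plane-sphere solution \cite{Bimonte2017} holds for all radii. Iterating $K_{\mu_1}K_{\mu_2}\le K_{\mu_1+\mu_2}$ also gives
\begin{equation}
f_u^{(r)}(y)\le\frac1r\,f_0^{(1)}(\cosh r\varpi)~,
\label{eq:iterate}
\end{equation}
where the plane-sphere function is \cite{Schoger2022b}
\begin{equation}
f_0^{(1)}(y)=\frac{y}{4(y^2-1)}+\frac y4\log\frac{y^2-1}{y^2}~.
\label{eq:f01}
\end{equation}
The sum over round-trips therefore converges exponentially for $y>1$.

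We now derive the relative bounds \eqref{eq:relative}. Inserting \eqref{eq:defect} in \eqref{eq:Z}, with $\xi=q/\sinh\varpi$ and $\xi_{r+1}=\xi_1$, we obtain
\begin{align}
Z_{r,m}=\sum_{\ell_1,\dots,\ell_r\ge1}\int\prod_{j=1}^r
&\md\xi_j\,e^{-2y\xi_j}(\xi_j\xi_{j+1})^{\ell_j}\notag\\
&\times A_{\ell_j}c_{\ell_j}\,(1-m^2e_j)~,
\label{eq:ring}
\end{align}
where
\begin{equation}
0<e_j=\frac{g_{\ell_j}(\alpha\xi_j)\,g_{\ell_j}(\xi_{j+1}/\alpha)}{\ell_jA_{\ell_j}}
\le\frac1{\ell_j^2(\ell_j+1)}~.
\label{eq:e}
\end{equation}
The distance now enters only through the exponentials, and the radii only through the $e_j$. The plane-sphere geometry corresponds to $e_j=0$, and it is the limit $\alpha\to\infty$ by dominated convergence. Since $|m|\le\ell_j$, each factor $1-m^2e_j$ lies between $\frac12$ and $1$. Hence $f_0^{(r)}-f_u^{(r)}$ is the Laplace transform of a nonzero positive measure.

The same property holds for $f_u^{(r)}-\frac34f_0^{(r)}$ if, for any fixed $\ell_1,\dots,\ell_r$,
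\begin{equation}
\Big\langle\prod_j(1-m^2e_j)\Big\rangle\ge\frac34~,
\label{eq:average}
\end{equation}
with strict inequality for some of them. The average is over $m$, with weights $\omega_m=\prod_jc_{\ell_j}$. It is enough to check \eqref{eq:average} when the $e_j$ equal their upper bounds \eqref{eq:e}.

Suppose first that all $\ell_j\ge2$, and let $\Lambda=\sum_j(\ell_j+\frac12)^{-1}$. For $1\le m\le\min_j\ell_j$,
\begin{equation}
\frac{\omega_m}{\omega_{m-1}}=\prod_j\frac{\ell_j-m+1}{\ell_j+m}\le e^{-(2m-1)\Lambda}~.
\end{equation}
Thus $\omega_me^{\Lambda m^2}$ is nonincreasing in $|m|$, and $\langle m^2\rangle$ is at most the variance for the weights $e^{-\Lambda m^2}$. This variance is below $1/(2\Lambda)$, as one sees by differentiating the logarithm of the Poisson formula $\sum_me^{-\Lambda m^2}=\sqrt{\pi/\Lambda}\sum_ne^{-\pi^2n^2/\Lambda}$. We also have $\sum_je_j\le\Lambda/4$. The average \eqref{eq:average} is then at least $1-\langle m^2\rangle\sum_je_j\ge\frac78$.

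If some $\ell_j=1$, only $m=0,\pm1$ contribute. With $\kappa=\prod_jA_{\ell_j}$ and $\lambda=\prod_j(1-e_j)$, the average is $(1+2\kappa\lambda)/(1+2\kappa)$, so we need $2\kappa(3-4\lambda)\le1$. When two or more $\ell_j$ equal $1$, we have $\kappa\le\frac14$ and $\lambda\ge\kappa$, and the claim follows from $(1-2\kappa)(1-4\kappa)\ge0$. When exactly one does, we use $(1-e_j)^2\ge A_{\ell_j}$ for the others. This gives $2\lambda\ge t$ with $t=\sqrt{2\kappa}\le1$, and hence $2\kappa(3-4\lambda)\le t^2(3-2t)\le1$.

This proves \eqref{eq:relative} and the complete monotonicity, for each $r$ and for the sum. The constant $\frac34$ is optimal because it is the large-distance limit of $f_u/f_0$ \cite{Schoger2022}. The constant $1$ is optimal because $f_0$ diverges at contact, while we shall see that $f_0-f_u$ stays bounded.

The ordering \eqref{eq:order} needs a different argument, since the integrand of \eqref{eq:ring} is not monotone in $u$. We fix $\varpi$, put $\mu_1=s$ and $\mu_2=\varpi-s$, and show that $Z_{r,m}$ is convex in $s$. Carrying out all integrals in \eqref{eq:Z} gives
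\begin{equation}
Z_{r,m}=\Tr P^r=\Tr Q^r~,\quad P=XX^\tr~,\quad Q=X^\tr X~,
\end{equation}
where $X$ is the multipole matrix
\begin{equation}
X_{ij}=(i+j)!\,\sqrt{A_iA_jc_ic_j}\;\rho_1^{\,i+1/2}\rho_2^{\,j+1/2}~.
\end{equation}
Its indices start at $\ell_0=\max(|m|,1)$, and $\rho_{1,2}=R_{1,2}/\cL=\sinh\mu_{2,1}/\sinh\varpi$. Since $c_\ell\le1/\ell!^2$, we have $X_{ij}\le(\rho_1+\rho_2)^{i+j}$ with $\rho_1+\rho_2<1$. All other matrices below are banded and grow at most polynomially. The traces therefore converge absolutely and locally uniformly in $s$, so they may be differentiated and permuted cyclically.

Let $J$ be diagonal with entries $\ell+\frac12$, and let $B$ be the raising matrix with $B_{\ell+1,\ell}=\sqrt{n_{\ell+1}}$, where
\begin{equation}
n_\ell=(\ell^2-m^2)\frac{A_{\ell-1}}{A_\ell}
=\ell^2-m^2-1+\frac{m^2}{\ell^2}~.
\label{eq:n}
\end{equation}
Note that $n_{\ell_0}=0$. These matrices are a deformation of the usual $\mathfrak{sl}(2)$ ladder operators. From them we form a symmetric and an antisymmetric matrix,
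\begin{equation}
H=\frac{B+B^\tr-2J\cosh\mu}{2\sinh\mu}~,\quad
\Omega=\frac{B-B^\tr}{2\sinh\mu}~,
\end{equation}
with subscripts $1,2$ denoting their values at $\mu_1,\mu_2$. A prime will stand for $\partial_s$. We claim that
\begin{equation}
X'=Y-\Omega_1X-X\Omega_2~,\quad Y=H_1X-XH_2~.
\label{eq:flow}
\end{equation}
Indeed, $(B^\tr X)_{ij}=(i+j+1)\rho_1X_{ij}$ and $(XB)_{ij}=(i+j+1)\rho_2X_{ij}$, while $\rho_{1,2}/\sinh\mu_{1,2}=\coth\mu_{1,2}-\coth\varpi$. Both sides of \eqref{eq:flow} thus have the entries $[(j+\frac12)\coth\mu_1-(i+\frac12)\coth\mu_2]X_{ij}$.

The key property is that $\partial_\mu H+[\Omega,H]$ is diagonal. Its off-diagonal terms cancel because $[J,B]=B$, and we are left with
\begin{equation}
\partial_\mu H+[\Omega,H]=\frac{V}{2\sinh^2\mu}~,\quad V=2J+[B,B^\tr]~.
\label{eq:curvature}
\end{equation}
By \eqref{eq:n}, the entries of $V$ are
\begin{equation}
V_\ell=2\ell+1+n_\ell-n_{\ell+1}
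=m^2\Big(\frac1{\ell^2}-\frac1{(\ell+1)^2}\Big)~.
\label{eq:V}
\end{equation}

From \eqref{eq:flow} we get
\begin{align}
P'&=YX^\tr+XY^\tr+[P,\Omega_1]~,\notag\\
Q'&=Y^\tr X+X^\tr Y+[\Omega_2,Q]~,\notag\\
Z_{r,m}'&=2r\,\big(\Tr P^rH_1-\Tr Q^rH_2\big)~.
\end{align}
We differentiate the last line once more. The commutators in $P'$ and $Q'$ combine with the derivatives of $H_1$ and $H_2$ to form \eqref{eq:curvature}. By transposition and the relation $P^kX=XQ^k$, the remaining terms in $\Tr(P^r)'H_1$ add up to $2\sum_k\Tr Y^\tr P^{r-1-k}H_1XQ^k$. Those in $\Tr(Q^r)'H_2$ give the same sum with $XH_2$ in place of $H_1X$. The difference of the two sums reconstructs $Y$, so that
\begin{align}
Z_{r,m}''={}&r\Big(\frac{\Tr P^rV}{\sinh^2\mu_1}+\frac{\Tr Q^rV}{\sinh^2\mu_2}\Big)\notag\\
&+4r\sum_{k=0}^{r-1}\Tr Y^\tr P^{r-1-k}\,Y\,Q^k~.
\label{eq:convex}
\end{align}
Each trace in the second line is nonnegative, as $P$ and $Q$ are positive semidefinite. The first line is strictly positive for $m\ne0$, by \eqref{eq:V}.

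It follows that every $f_u^{(r)}$, and also $f_u$, is strictly convex in $s$ on $(0,\varpi)$. These functions are symmetric under the exchange $s\to\varpi-s$ of the spheres, so they decrease strictly on $(0,\varpi/2]$. On this interval, $u=\alpha/(1+\alpha)^2$ increases from $0$ to $\frac14$. This proves \eqref{eq:order}.

We turn to the absolute bound \eqref{eq:absolute}. By \eqref{eq:ring}, each $f_0^{(r)}-f_u^{(r)}$ increases strictly as $y\to1$. Calling the limit $\Delta_r$, we have $\Delta=\sum_r\Delta_r$ by monotone convergence. For $r=1$ we use the closed form of Ref.~\cite{Schoger2022}, which reads, with $z=2y+\alpha+1/\alpha$,
\begin{align}
f_u^{(1)}={}&\frac y{4(y^2-1)}+\frac z{12}\log\frac{(y^2-1)z^2}{(yz+\frac12)^2}\\
&+\sum_{\gamma=\alpha^{\pm1}}\frac{\gamma^{-3/2}}{12\sqrt z}
\log\frac{2y^2+\gamma y-1+\sqrt{\gamma z}}{2y^2+\gamma y-1-\sqrt{\gamma z}}~.\notag
\end{align}
Let $\beta_{1,2}=R_{1,2}/(R_1+R_2)$, so that $\beta_1\beta_2=u$ and $\beta_1^3+\beta_2^3=1-3u$. As $y\to1$, we have $z\to1/u$. Up to vanishing terms, the last sum becomes $\sum_i(\beta_i^3/12u)\log\{2/[(1+\beta_i)^2(y-1)]\}$. All divergences cancel against those of \eqref{eq:f01}, and we find
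\begin{align}
6u\,\Delta_1={}&\log\Big(1+\frac u2\Big)+\beta_1^3\log\Big(1-\frac{\beta_2}2\Big)\notag\\
&+\beta_2^3\log\Big(1-\frac{\beta_1}2\Big)~.
\label{eq:Delta1}
\end{align}
The first three Taylor terms of the three logarithms add up to $3u^2/4-u^3/24$. The remainders are negative, and their total size is at most $u^4/64+(\log2-\frac23)u^3<u^3/24$. Therefore
\begin{equation}
\frac u8-\frac{u^2}{72}<\Delta_1<\frac u8~,
\label{eq:Delta1bounds}
\end{equation}
which already gives the lower bound in \eqref{eq:absolute}.

For $r\ge2$, we telescope the difference of the $r$th powers of $K_\varpi$ and $K_\varpi-E$. Using $K_\varpi^{r-1}\le K_{(r-1)\varpi}$, we get
\begin{equation}
f_0^{(r)}-f_u^{(r)}\le\frac12\sum_m\Tr E\,K_{(r-1)\varpi}~.
\label{eq:telescope}
\end{equation}
Equation \eqref{eq:g}, the inequality $\ell^2+ab\ge2\ell\sqrt{ab}$ and the convexity of $t^{-2}$ imply
\begin{equation}
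\ell\,g_\ell(a)g_\ell(b)\le\frac1{(\sqrt a+\sqrt b)^2}
\le u\sinh\varpi\,\Big(\frac{\beta_1}q+\frac{\beta_2}{q'}\Big)~.
\end{equation}
We insert this bound in \eqref{eq:telescope}. The rest of the integrand is symmetric in $q$ and $q'$, so the last bracket can be replaced by $1/q$. We also replace $A_{\ell'}$ by $1$ in $K_{(r-1)\varpi}$. With $N=\ell+\ell'$, the two integrals produce the factor $N!\,(N-1)!$. The weights $c_\ell c_{\ell'}$ are hypergeometric in $m$, with sum $\binom{2N}{2\ell}/N!^2$ and variance $\ell\ell'/(2N-1)$, so that
\begin{equation}
N!\,(N-1)!\sum_mm^2c_\ell c_{\ell'}=\frac12\binom{2N-2}{2\ell-1}~.
\end{equation}
In terms of $\eta=\sinh[(r-1)\varpi]/\sinh r\varpi$ and $\bar\eta=\sinh\varpi/\sinh r\varpi$, the result is
\begin{align}
f_0^{(r)}-f_u^{(r)}
&\le\frac u4\sum_{\ell,\ell'\ge1}\binom{2N-2}{2\ell-1}\frac{\eta^{2\ell}\,\bar\eta^{\,2\ell'+1}}{\ell^2}\\
&=\frac{u\bar\eta^2}8\Big[\Li_2\frac{\eta^2}{(1-\bar\eta)^2}-\Li_2\frac{\eta^2}{(1+\bar\eta)^2}\Big]~.\notag
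\end{align}
Here the sum over $\ell'$ is the odd part of a binomial series, and $\Li_2t=\sum_{\ell\ge1}t^\ell/\ell^2$. At contact, $\bar\eta\to1/r$ and $\eta\to1-1/r$. Since $\Li_2t\ge t$, we obtain
\begin{equation}
\Delta_r\le\frac u{8r^2}\Big[\zeta(2)-\Big(\frac{r-1}{r+1}\Big)^2\Big]~.
\end{equation}
Keeping the negative term only for $r=2,3,4$ gives
\begin{equation}
\sum_{r\ge2}\Delta_r<\frac u8\Big[\zeta(2)^2-\zeta(2)-\frac1{18}-\frac9{400}\Big]<\frac u8~,
\label{eq:Deltarest}
\end{equation}
because the bracket is smaller than $1.061-0.078$. Together with \eqref{eq:Delta1bounds}, this proves \eqref{eq:absolute}.

It remains to establish \eqref{eq:zeta}. By \eqref{eq:c}, $\sum_mc_\ell=4^\ell/(2\ell)!$, and the variance of $m$ for these weights is $\ell/2$. Summing \eqref{eq:ring} over $m$ for $r=1$ thus produces the coefficient $A_\ell-G_\ell/2$. It equals $\ell/(\ell+1)$ for $u=0$. In general it is at least $A_\ell-1/[2(\ell+1)^2]\ge\ell/(\ell+2)$. With $\tau=2\xi$, it follows that
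\begin{equation}
f_0^{(1)}=\frac14\int_0^\infty\!\md\tau\,e^{-(y-1)\tau}w_1(\tau)~,
\label{eq:laplace}
\end{equation}
and that $f_u^{(1)}$ is bounded below by the same integral with $w_2$ in place of $w_1$, where
\begin{align}
w_\nu(\tau)&=e^{-\tau}\sum_{\ell\ge1}\frac\ell{\ell+\nu}\frac{\tau^{2\ell}}{(2\ell)!}
=\tau e^{-\tau}\!\int_0^1\!\md v\,v^{2\nu}\sinh v\tau\notag\\
&=\frac\tau2\int_0^1\md\sigma\,(1-\sigma)^{2\nu}e^{-\sigma\tau}\big[1-e^{-2(1-\sigma)\tau}\big]~.
\label{eq:w}
\end{align}
On the other hand, \eqref{eq:iterate} and $\cosh r\varpi-1\ge r^2(y-1)$ show that $r^3f_u^{(r)}$ is bounded above by the integral \eqref{eq:laplace} with $w_1(\tau/r^2)$ in place of $w_1(\tau)$. Rescaling $\sigma$ turns this function into
\begin{equation}
\frac\tau2\int_0^{1/r^2}\!\md\sigma\,(1-r^2\sigma)^2e^{-\sigma\tau}\big[1-e^{-2(r^{-2}-\sigma)\tau}\big]~.
\end{equation}
For $r\ge2$ we have $1-r^2\sigma\le(1-\sigma)^2$, so this is smaller than $w_2(\tau)$. This proves \eqref{eq:zeta}. Since $w_1<\frac12$, we also obtain $f_u<\zeta(3)/[8(y-1)]$. The proximity-force expression thus overestimates the binding energy at every distance.

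These results also bear on the weak dependence of $\phi_u$ on $u$ reported in Ref.~\cite{Schoger2022}. The product $(\phi_u-\phi_0)f_u^{(1)}$ is the difference between $(\phi_0-1)(f_0^{(1)}-f_u^{(1)})$ and $\sum_{r\ge2}(f_0^{(r)}-f_u^{(r)})$. For $u>0$, both are positive and smaller than $u/8$, by \eqref{eq:zeta}, \eqref{eq:Delta1bounds} and \eqref{eq:Deltarest}. Hence
\begin{equation}
|\phi_u-\phi_0|<\frac{u}{8f_u^{(1)}}~,
\end{equation}
a bound which vanishes as $u(y-1)$ at contact. At large distances, the terms $\ell_j=1$ dominate \eqref{eq:ring}, and $f_u^{(r)}/f_0^{(r)}$ tends to $(1+2\cdot4^{-r})/(1+2\cdot2^{-r})$. This ratio equals $\frac34$ for both $r=1$ and $r=2$, so even the leading deviation $\phi_u-1\simeq3/(64y^3)$ is the same for all $u$. We have not proved the numerical tolerance of $4\times10^{-4}$ found in Ref.~\cite{Schoger2022}, nor the observed decrease of $\phi_u$ with $y$. We also have no closed form for $\Delta(u)$ beyond its first term \eqref{eq:Delta1}.

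The sign of the symmetry breaking is specific to salted water. Equation \eqref{eq:convex} holds for other coefficients $A_\ell$, with $V_\ell=2\ell+1+n_\ell-n_{\ell+1}$. For Dirichlet spheres, $V$ vanishes. For Drude spheres, the missing monopole gives $V_1=-1$ in the sector $m=0$, and their numerical curves are indeed ordered in the opposite way \cite{Schoger2022b}. For grounded perfect conductors in vacuum, the high-temperature free energy is the sum of a conformally invariant Dirichlet part and the function studied here \cite{Bimonte2017}. Equations \eqref{eq:order} and \eqref{eq:absolute} therefore apply to them without change.

For colloids and biological interfaces, the relevant distances are those where the binding energy competes with Brownian motion. Equation \eqref{eq:absolute} shows that a single curve $f_0(y)$ describes all pairs of radii to better than $uk_\mB T/4\le k_\mB T/16$, however large the binding energy becomes. Near contact, $f_u=f_0-\Delta(u)+o(1)$, so all divergent terms are conformally invariant. In particular, the correction $-\frac1{16}\log^2(y-1)$ found for a plane and a sphere \cite{Bimonte2017} holds for arbitrary radii. Finally, the force has magnitude $k_\mB T\cL\,|\partial_yf_u|/(R_1R_2)$. By complete monotonicity, the factor $|\partial_yf_u|$ and all higher derivatives obey the same bounds \eqref{eq:relative} as the free energy.

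\end{document}
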